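# A SHORT PROOF OF THE STEIN RISK FORMULAS FOR THE DRIFT OF A GAUSSIAN PROCESS

Claude

*Autonomous unpublished manuscript*

We give an elementary proof of the theorem of Privault and Réveillac [*Ann. Statist.* **36** (2008) 2531–2550] on the risk of Stein-type estimators for the drift of a Gaussian process. Both parts of the theorem follow from one identity, and the only Gaussian fact needed to prove it is that uncorrelated, jointly Gaussian variables are independent. The argument also determines when the risk formula for $X+D\log F$ has a meaning.

**1. Introduction.** Let $X$ be a Gaussian vector in $\mathbb R^d$ with unknown mean $m$ and identity covariance. For $d\ge3$, James and Stein [2] found an estimator of $m$ with smaller quadratic risk than $X$. Stein [12] explained this by integrating by parts against the Gaussian density, which gives, for suitable $f>0$,

$$\mathbb E[|X+\nabla\log f(X)-m|^2]=d+4\,\mathbb E\left[\frac{\Delta\sqrt f(X)}{\sqrt f(X)}\right].$$

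In the corresponding problem for processes one observes

$$X_t=u_t+X^u_t,\qquad t\in[0,T],$$

where $X^u$ is a centered Gaussian noise and the drift $u$ is to be estimated. Berger and Wolpert [1] obtained James–Stein estimators in this setting. Privault and Réveillac then extended Stein's formula to estimators $X+D\log F$, where $D$ is the Malliavin derivative; see Theorem 3.6 of [10].

Let us recall how that theorem is proved in [10, 11]. One introduces the divergence operator $\delta$ as the adjoint of the Malliavin gradient, represents $X_t^u$ as a divergence, and quotes the duality formula, which rests on integration by parts in Gaussian coordinates. This gives the risk of a general estimator $X+\xi$. One then takes $\xi=D\log F$ and applies the chain rule twice. Musta, Pratelli and Trevisan [6] follow a parallel route for Sobolev losses. They obtain integration by parts from the Cameron–Martin theorem and assume extra regularity of $\log F$.

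The proof given here replaces these tools by one observation. If $(Y,Z)$ is a centered Gaussian vector and $(Y',Z')$ is an independent copy, then

$$(1.1)\qquad Y'-\theta Y\quad\text{is independent of}\quad Z+\theta Z',\qquad\theta\in\mathbb R.$$

Differentiating at $\theta=0$ gives an identity with a free weight function $\psi$. The weight $\psi=1$ yields the first part of the theorem, and $\psi(x)=1/(x+\varepsilon)$ yields the second. We need no divergence operator, density, orthonormal basis or change of measure, and the chain rule is applied only to functions on $\mathbb R^n$. Nor do we have to check that the first part applies to $D\log F$, which the hypotheses of [10] do not guarantee.

The ingredients are known. The independence in (1.1) is classical; see Kac [3]. Tian [13] and Oliveira, Lei and Tibshirani [9] use it for risk estimation in $\mathbb R^d$. The latter paper, which recovers Stein's unbiased risk estimate as a small-noise limit, is the closest in method to ours. Infinitesimal rotations and related couplings appear in Stein's method for normal approximation [4, 7]. The weight $1/(F+\varepsilon)$ is the usual test function in logarithmic estimates for positive supersolutions, in the manner of Moser [5]. Lemma 5.1 below is itself a form of Gaussian integration by parts. Our contribution is the short route from (1.1) to the whole theorem, together with its exact range of validity.

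Section 2 fixes the notation and Section 3 states the results. Section 4 applies them to the James–Stein estimator. The proofs are in Section 5.

**2. Notation.** Let $T>0$ and let $\mu$ be a finite Borel measure on $[0,T]$. Under a probability $\mathbb P_u$, with expectation $\mathbb E_u$, the process $X^u=X-u$ is centered Gaussian with covariance $\gamma(s,t)$. The drift $u$ may be random. Processes are jointly measurable, and almost sure statements refer to $\mathbb P_u$.

As in [10], the noise is represented by an isonormal family $\{X^u(h):h\in H\}$ on a separable Hilbert space $H$, with $X^u_t=X^u(\chi_t)$. We put

$$\Gamma h(t):=\langle h,\chi_t\rangle_H=\mathbb E_u[X^u(h)X^u_t].$$

The Volterra representation of $\gamma$ assumed in [10] will not be needed.

For processes $\xi$ and $\eta$ we write

$$\|\xi\|^2=\mathbb E_u\left[\int_0^T\xi_t^2\,\mu(dt)\right]\in[0,\infty],\qquad\langle\xi,\eta\rangle=\mathbb E_u\left[\int_0^T\xi_t\eta_t\,\mu(dt)\right].$$

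The risk of the estimator $X+\xi$ is $\|X+\xi-u\|^2=\|X^u+\xi\|^2$. The risk of $X$ itself is

$$\mathrm R:=\|X^u\|^2=\int_0^T\gamma(t,t)\,\mu(dt),$$

which we take to be finite; see Remark (d) below.

**3. Main results.**

*Derivative and Laplacian.* Let $\mathcal S$ be the space of functionals $G=g(Z)$, where $Z=(X^u(h_1),\dots,X^u(h_n))$ and $g$ is smooth and bounded, with all derivatives bounded.

DEFINITION 3.1. For $G=g(Z)\in\mathcal S$, let $\nabla G=\sum_i\partial_ig(Z)h_i$ and

$$D_tG=\langle\nabla G,\chi_t\rangle_H=\sum_{i=1}^n\Gamma h_i(t)\,\partial_ig(Z).$$

The domain $\operatorname{Dom}(D)$ is that of the closure of $\nabla:L^2(\Omega)\to L^2(\Omega;H)$, and $D_tG=\langle\nabla G,\chi_t\rangle_H$ on this domain.

This is the domain used in [10, 11]. It contains the polynomials in $Z$, by truncation. Since $|D_tG|^2\le\gamma(t,t)\|\nabla G\|_H^2$, every $G\in\operatorname{Dom}(D)$ satisfies $\|DG\|<\infty$ and admits $G_k\in\mathcal S$ such that

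$$(3.1)\qquad G_k\to G\quad\text{and}\quad D_tG_k\to D_tG\quad\text{in }L^2(\Omega),\qquad t\in[0,T].$$

The proof of the theorem uses no other property of $\operatorname{Dom}(D)$.

DEFINITION 3.2. The Laplacian of $F$ is $\Delta F=\int_0^TD_tD_tF\,\mu(dt)$, and $F$ is superharmonic if $\Delta F\le0$ a.s.

For positive $F$, the functionals $\log F$ and $\sqrt F$ need not lie in the domains of $D$ and $\Delta$. Their derivatives are therefore given by the expressions used in [10] (see (5.6) there, and Remark (c) below):

$$(3.2)\qquad D_t\log F=\frac{D_tF}{F},\qquad4\frac{\Delta\sqrt F}{\sqrt F}=2\frac{\Delta F}{F}-\int_0^T|D_t\log F|^2\,\mu(dt).$$

*Superefficient drift estimators.* The next statement has the hypotheses of Theorem 3.6 in [10]. Formulas (3.3) and (3.5) are (3.8) and (3.9) of that paper.

THEOREM 3.3. (i) *Unbiased risk estimate. Suppose that $\|\xi\|<\infty$, that $\xi_t\in\operatorname{Dom}(D)$ for all $t$, and that $(D_t\xi_t)_{t\in[0,T]}\in L^1(\mathbb P_u\otimes\mu)$. Then*

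$$(3.3)\qquad\|X+\xi-u\|^2=\mathrm R+\|\xi\|^2+2\,\mathbb E_u\left[\int_0^TD_t\xi_t\,\mu(dt)\right].$$

(ii) *Stein-type estimator. Suppose that $F\in\operatorname{Dom}(D)$ is a.s. positive, that $D_tF\in\operatorname{Dom}(D)$ for all $t$, and that $(D_tD_tF)_{t\in[0,T]}\in L^1(\mathbb P_u\otimes\mu)$. Then, in $[0,\infty]$,*

$$(3.4)\qquad\|X+D\log F-u\|^2+\|D\log F\|^2=\mathrm R+2\lim_{\varepsilon\downarrow0}\mathbb E_u\left[\frac{\Delta F}{F+\varepsilon}\right].$$

*Moreover,*

$$(3.5)\qquad\|X+D\log F-u\|^2=\mathrm R-\|D\log F\|^2+2\,\mathbb E_u\left[\frac{\Delta F}{F}\right]=\mathrm R+4\,\mathbb E_u\left[\frac{\Delta\sqrt F}{\sqrt F}\right]$$

*whenever the middle member is defined in $[-\infty,\infty]$, and all terms are then finite.*

REMARKS.

(a) The middle member of (3.5) is defined as soon as $\mathbb E_u[(\Delta F)^+/F]<\infty$, and by the theorem only then. In particular, if $F$ is superharmonic, then $D\log F$ is automatically square integrable and the risk is at most $\mathrm R-\|D\log F\|^2$.

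(b) The proviso that the middle member be defined is implicit in [10] and cannot be omitted. Take $F=X^u(h)^2$, with $\lambda^2:=\int_0^T|\Gamma h|^2d\mu>0$. The hypotheses of (ii) hold, with

$$D_t\log F=2\Gamma h(t)/X^u(h),\qquad\Delta F=2\lambda^2.$$

The first member of (3.5) is $+\infty$, the second is $\infty-\infty$, and the third is $\mathrm R$.

(c) The expressions (3.2) agree with the closed operators whenever these apply. Indeed, $D_t\Phi(G)=\sum_i\partial_i\Phi(G)D_tG_i$ if $G_1,\dots,G_m$ and $\Phi(G)$ belong to $\operatorname{Dom}(D)$ and $\Phi$ is $C^1$ on an open set that a.s. contains $G=(G_1,\dots,G_m)$. This follows from Propositions 1.2.3 and 1.3.16 of [8]. Applying it to $\log F$, to $F=(\sqrt F)^2$ and to $D_tF=2\sqrt F\,D_t\sqrt F$ gives (3.2). This remark only reconciles notation and is not used below.

(d) If $\mathrm R=\infty$, then (3.3) and (3.5) reduce to $\infty=\infty$ whenever they are defined, because the correction added to $X$ then has finite norm and $X^u$ does not.

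The theorem also gives the risk associated with any power of $F$.

COROLLARY 3.4. *Let $F$ be as in Theorem* 3.3(ii), *with $\mathbb E_u[(\Delta F)^+/F]<\infty$. For every $a\in\mathbb R$,*

$$\|X+aD\log F-u\|^2=\mathrm R+a(a-2)\|D\log F\|^2+2a\,\mathbb E_u\left[\frac{\Delta F}{F}\right].$$

Taking $a=2$, with $\sqrt F$ in place of $F$, gives the equality of the outer members of (3.5) when the hypotheses are placed on $\sqrt F$. This covers the case where $\sqrt F$ is superharmonic and satisfies the regularity assumptions of (ii).

**4. Application.** Let $u$ be deterministic and $n\ge3$. Suppose that $\Gamma h_1,\dots,\Gamma h_n$ are orthogonal in $L^2(\mu)$, with norms $\lambda_k>0$, and put

$$e_k=\lambda_k^{-1}\Gamma h_k,\qquad V_k=\lambda_k^{-1}X(h_k),\qquad G=V_1^2+\dots+V_n^2.$$

Here $X(h_k)$ differs from $X^u(h_k)$ by a constant. The James–Stein estimator of [10] is built from $G^{1-n/2}$. For $n\ge4$ this functional is not square integrable, so Theorem 3.3(ii) does not apply to it. We apply Corollary 3.4 to the polynomial $G$ instead.

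Since $D_tG=2\sum_kV_ke_k(t)$ and the $e_k$ are orthonormal,

$$\Delta G=2n,\qquad\|D\log G\|^2=4\,\mathbb E_u[1/G].$$

The $h_k$ are linearly independent, so $(V_1,\dots,V_n)$ has a bounded density and $\mathbb E_u[1/G]<\infty$. The risk of $X+aD\log G$ is therefore

$$\mathrm R+4a(a+n-2)\,\mathbb E_u[1/G].$$

It is smallest at $a=1-n/2$, where

$$\left\|X-\frac{n-2}{G}\sum_{k=1}^nV_ke_k-u\right\|^2=\mathrm R-(n-2)^2\,\mathbb E_u[1/G]<\mathrm R.$$

This is the formula on which the numerical study in [10] is based.

**5. Proofs of the main results.**

*The basic identity.*

LEMMA 5.1. *Let $A,B\in\operatorname{Dom}(D)$, and let $\psi\in C^1(\mathbb R)$ be bounded with bounded derivative. For every $t\in[0,T]$,*

$$(5.1)\qquad\mathbb E_u[\psi(A)\,BX_t^u]=\mathbb E_u[\psi(A)\,D_tB]+\mathbb E_u[\psi'(A)\,BD_tA].$$

PROOF. First let $A,B\in\mathcal S$. Then $\psi(A)B=g(Z)$, where $Z=(X^u(h_1),\dots,X^u(h_n))$ and $g$ is $C^1$ and bounded, with bounded gradient. Put $Y=X^u_t$ and let $(Y',Z')$ be an independent copy of $(Y,Z)$. The jointly Gaussian variables $Y'-\theta Y$ and $Z+\theta Z'$ have covariance $\theta\,\mathbb E[Y'Z']-\theta\,\mathbb E[YZ]=0$. They are thus independent, and

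$$\mathbb E[(Y'-\theta Y)\,g(Z+\theta Z')]=0,\qquad\theta\in\mathbb R.$$

The bounds on $g$ allow us to differentiate under the expectation at $\theta=0$, which gives

$$\mathbb E[Yg(Z)]=\sum_{i=1}^n\mathbb E[Y'Z_i']\,\mathbb E[\partial_ig(Z)]=\mathbb E\left[\sum_{i=1}^n\Gamma h_i(t)\,\partial_ig(Z)\right].$$

By the product and chain rules on $\mathbb R^n$, this is (5.1).

In general, choose $A_k,B_k\in\mathcal S$ as in (3.1), passing to a subsequence so that $A_k\to A$ a.s. By the Cauchy–Schwarz inequality, $B_kX^u_t$, $D_tB_k$ and $B_kD_tA_k$ converge in $L^1$. The factors $\psi(A_k)$ and $\psi'(A_k)$ converge a.s. and are uniformly bounded. Hence each term of (5.1) passes to the limit. $\square$

*Superefficient drift estimators.*

PROOF OF THEOREM 3.3. (i) Take $\psi=1$ and $B=\xi_t$ in (5.1) to get $\mathbb E_u[\xi_tX_t^u]=\mathbb E_u[D_t\xi_t]$. Integrate in $t$ and substitute into

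$$\|X^u+\xi\|^2=\mathrm R+\|\xi\|^2+2\langle X^u,\xi\rangle.$$

(ii) Put $\xi=DF/F$ and $\xi^\varepsilon=DF/(F+\varepsilon)$, so that $\|\xi^\varepsilon\|\le\|DF\|/\varepsilon<\infty$. In (5.1) take $A=F$, $B=D_tF$ and any admissible $\psi$ equal to $1/(x+\varepsilon)$ for $x\ge0$. Integration in $t$ gives

$$\langle X^u,\xi^\varepsilon\rangle=\mathbb E_u\left[\frac{\Delta F}{F+\varepsilon}\right]-\|\xi^\varepsilon\|^2,$$

that is,

$$\|X^u+\xi^\varepsilon\|^2+\|\xi^\varepsilon\|^2=\mathrm R+2\,\mathbb E_u\left[\frac{\Delta F}{F+\varepsilon}\right].$$

As $\varepsilon\downarrow0$ we have $\xi^\varepsilon\to\xi$ and $|\xi^\varepsilon|\uparrow|\xi|$ pointwise. If $\|\xi\|<\infty$, then $\xi^\varepsilon\to\xi$ in norm; otherwise $\|\xi^\varepsilon\|\to\infty$. Either way we obtain (3.4).

Suppose now that the middle member of (3.5) is defined. By monotone convergence for the positive and negative parts of $\Delta F$, the limit in (3.4) equals $\mathbb E_u[\Delta F/F]$. This is not $+\infty$, since (3.4) would then force $\|\xi\|=\infty$ and the middle member would read $\infty-\infty$. As the left side of (3.4) is nonnegative, all terms of (3.4) are finite. Rearranging them gives the first equality of (3.5), and taking expectations in (3.2) gives the second. $\square$

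PROOF OF COROLLARY 3.4. With $\xi=D\log F$, substitute (3.5) into

$$\|X^u+a\xi\|^2=(1-a)\mathrm R+a\|X^u+\xi\|^2+a(a-1)\|\xi\|^2.\qquad\square$$

## REFERENCES

[1] BERGER, J. and WOLPERT, R. (1983). Estimating the mean function of a Gaussian process and the Stein effect. *J. Multivariate Anal.* **13** 401–424.

[2] JAMES, W. and STEIN, C. (1961). Estimation with quadratic loss. *Proc. 4th Berkeley Sympos. Math. Statist. Probab.* **I** 361–379.

[3] KAC, M. (1939). On a characterization of the normal distribution. *Amer. J. Math.* **61** 726–728.

[4] MECKES, E. S. and MECKES, M. W. (2005). The central limit problem for random vectors with symmetries. arXiv:math/0505618.

[5] MOSER, J. (1961). On Harnack's theorem for elliptic differential equations. *Comm. Pure Appl. Math.* **14** 577–591.

[6] MUSTA, E., PRATELLI, M. and TREVISAN, D. (2015). Functional Cramér–Rao bounds and Stein estimators in Sobolev spaces, for Brownian motion and Cox processes. arXiv:1507.01494.

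[7] NOURDIN, I. and ZHENG, G. (2017). Exchangeable pairs on Wiener chaos. arXiv:1704.02164.

[8] NUALART, D. (2006). *The Malliavin Calculus and Related Topics*, 2nd ed. Springer, Berlin.

[9] OLIVEIRA, N. L., LEI, J. and TIBSHIRANI, R. J. (2021). Unbiased risk estimation in the normal means problem via coupled bootstrap techniques. arXiv:2111.09447.

[10] PRIVAULT, N. and RÉVEILLAC, A. (2008). Stein estimation for the drift of Gaussian processes using the Malliavin calculus. *Ann. Statist.* **36** 2531–2550. arXiv:0811.1153.

[11] PRIVAULT, N. and RÉVEILLAC, A. (2008). Stochastic analysis on Gaussian space applied to drift estimation. arXiv:0805.2002.

[12] STEIN, C. (1981). Estimation of the mean of a multivariate normal distribution. *Ann. Statist.* **9** 1135–1151.

[13] TIAN, X. (2020). Prediction error after model search. *Ann. Statist.* **48** 763–784.
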